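\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Hn{\mathbb H}
\def\osc{\mathfrak o}
\def\pt{\partial}
\def\n{\nabla}
\def\e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Modica's gradient estimate on nilpotent groups]{Modica's gradient estimate on Heisenberg groups and other nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether Modica's gradient estimate for bounded entire solutions of semilinear equations extends to sub-Laplacians. On a simply connected nilpotent Lie group, and in particular on a Carnot group, it holds for the Allen--Cahn equation if and only if the group is abelian. On the Heisenberg groups we also determine which one-parameter subgroups of the oscillator group restore the estimate for invariant solutions: they are exactly those which are causal for the invariant Lorentzian form. The positive result is proved with a two-point function.
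\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, simply connected nilpotent Lie group, and let $E_1,\dots,E_m$ be left-invariant vector fields which generate its Lie algebra. Write $L=\sum E_i^2$ and $\n u=(E_1u,\dots,E_mu)$. This setting contains the sub-Laplacians of Carnot groups and the Laplacians of left-invariant Riemannian metrics. We study bounded entire solutions of
\begin{equation}\label{eq-F}
Lu=F'(u),
\end{equation}
where $F\in C^\infty(\R)$ is nonnegative on the range of $u$. Such solutions are smooth. The main example is the Allen--Cahn equation
\begin{equation}\label{eq-AC}
Lu=u^3-u,\qquad F(u)=\tfrac14(1-u^2)^2.
\end{equation}
For $G=\R^N$, Modica \cite{Mod85} proved that
\begin{equation}\label{eq-M}
|\n u|^2\leq 2F(u).
\end{equation}
Our first result answers the question of which other groups admit this estimate.

\begin{thm}\label{thm1}
Inequality \eqref{eq-M} holds for all bounded solutions of \eqref{eq-AC} on $G$ if and only if $G$ is abelian. If $G$ is not abelian, there is a solution $u:G\to[-1,1]$ which satisfies $u=0$ and $|\n u|^2>\frac12=2F(0)$ at the identity.
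\end{thm}

Modica's estimate was extended to quasilinear equations by Caffarelli, Garofalo and Segala \cite{CGS94}, and to manifolds with nonnegative Ricci curvature in \cite{RR95,FV11}. Andrews and Xiong \cite{AX19} derived it from a two-point inequality, and also treated negative lower Ricci bounds and Finsler manifolds. See \cite{EGM26,Sun26} for recent comparison theorems under Ricci bounds. These results do not apply to sub-Laplacians, whose Bochner formula contains mixed second derivatives of no definite sign.

On Carnot groups, Garofalo \cite{Gar09} obtained gradient bounds by differentiating along right-invariant vector fields, which commute with $L$; see also \cite{Gar22}. This controls $|\n u|$ when the left and right gradients have the same length, as they do for cylindrically symmetric functions on the Heisenberg group. Other Euclidean statements are known to fail on that group. There are monotone solutions of \eqref{eq-AC} which are not one-dimensional \cite{BL03,BV08}, and the gradient estimate for the heat semigroup does not hold with constant one \cite{DM05}. To our knowledge, the validity of \eqref{eq-M} for solutions without symmetry had not been decided.

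The solutions in Theorem \ref{thm1} vanish on a helicoid of large pitch, like the Euclidean solutions of del Pino, Musso and Pacard \cite{DMP12}. In a non-abelian group the commutator distinguishes the two directions in which a helicoid can turn. For one of them it steepens the transition layer, to first order in the rate of turning.

For the other direction Modica's estimate survives. To explain this, let $\Hn^n=\C^n\times\R$ be the Heisenberg group, with coordinates $(z,t)$, $z_j=x_j+iy_j$, and with the sub-Laplacian determined by
\[
X_j=\pt_{x_j}-\tfrac12y_jT,\qquad Y_j=\pt_{y_j}+\tfrac12x_jT,\qquad\text{where }T=\pt_t.
\]
The \emph{oscillator algebra} $\osc$ is spanned by $T$ and the vector fields
\[
\tilde X_j=\pt_{x_j}+\tfrac12y_jT,\qquad \tilde Y_j=\pt_{y_j}-\tfrac12x_jT,\qquad \Theta=\sum_j(x_j\pt_{y_j}-y_j\pt_{x_j}).
\]
Its elements generate isometries, and for $n=1$ it is the whole Lie algebra of the isometry group. It carries the well-known invariant Lorentzian form (see for instance \cite{NW93})
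\begin{equation}\label{eq-B}
B(V,V)=|a|^2+|b|^2+2\alpha\beta\quad\text{for}\quad V=\sum_j(a_j\tilde X_j+b_j\tilde Y_j)+\alpha T+\beta\Theta.
\end{equation}
A nonzero $K\in\osc$ is \emph{causal} if $B(K,K)\leq0$, and \emph{spacelike} otherwise.

\begin{thm}\label{thm2}
Let $u$ be a bounded solution of \eqref{eq-F} on $\Hn^n$. If $Ku=0$ for some causal $K\in\osc$, then \eqref{eq-M} holds.
\end{thm}

As in \cite{Mod85}, a Liouville theorem follows.

\begin{corr}\label{cor-L}
In Theorem \ref{thm2}, suppose that $F\geq0$ on $\R$ and that $F(u)$ vanishes at some point. Then $u$ is constant.
\end{corr}

The case $K=T$ is Modica's theorem. For $K=\Theta$ the left and right gradients have the same length, so this case is within reach of Garofalo's method and we claim no novelty for it. The new cases are the screw motions $K=\Theta-hT$ with $h>0$ and their translates. The causality assumption cannot be weakened:

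\begin{thm}\label{thm3}
Let $K\in\osc$ be spacelike. Then for some positive multiple $F$ of $(1-u^2)^2$, Equation \eqref{eq-F} has a bounded solution on $\Hn^n$ which satisfies $Ku=0$ and violates \eqref{eq-M}. Moreover, on $\Hn^1$ there is a bounded solution of \eqref{eq-AC} which violates \eqref{eq-M} and is nondecreasing in $t$.
\end{thm}

Section \ref{sec2} reduces Theorem \ref{thm1} to Heisenberg groups and collects the facts about them that we need. Section \ref{sec3} gives a criterion for the failure of \eqref{eq-M} and deduces Theorem \ref{thm1}. Theorem \ref{thm2} and Corollary \ref{cor-L} are proved in Section \ref{sec4}, and Theorem \ref{thm3} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Reduction to Heisenberg groups}

Given $\lambda_1,\dots,\lambda_n>0$ and $c\geq0$, let $\Hn=\C^n\times\R$ be the Heisenberg group with left-invariant fields
\begin{equation}\label{eq-fields}
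\pt_{x_j}-\tfrac12\lambda_jy_jT,\qquad \pt_{y_j}+\tfrac12\lambda_jx_jT,\qquad \sqrt c\,T.
\end{equation}
Put $\Theta_j=x_j\pt_{y_j}-y_j\pt_{x_j}$ and $\sigma=c+\frac14\sum\lambda_j^2|z_j|^2$. The operator and the gradient determined by \eqref{eq-fields} satisfy
\begin{align}
L&=\Delta_z+\sum_j\lambda_j\Theta_jT+\sigma T^2,\label{eq-L}\\
\langle\n f,\n g\rangle&=D_zf\cdot D_zg+\frac12\sum_j\lambda_j(\Theta_jf\,Tg+\Theta_jg\,Tf)+\sigma\,Tf\,Tg.\label{eq-Gamma}
\end{align}
The standard structure on $\Hn^n$ is the case $\lambda_j=1$, $c=0$.

\begin{lem}\label{lem-red}
If $G$ is not abelian, there are a group $\Hn$ as above, with $\lambda_n=1$, and a surjective homomorphism $\pi:G\to\Hn$ such that
\[
L(f\circ\pi)=(Lf)\circ\pi,\qquad |\n(f\circ\pi)|=|\n f|\circ\pi\qquad\text{for all }f\in C^\infty(\Hn).
\]
\end{lem}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$ and $\mathfrak g'=[\mathfrak g,\mathfrak g]$. By nilpotency, some hyperplane of $\mathfrak g'$ contains $[\mathfrak g,\mathfrak g']$. This hyperplane is an ideal. The quotient $\mathfrak h$ of $\mathfrak g$ by it has a one-dimensional central commutator algebra $\R T$.

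An orthogonal change of the $E_i$ affects neither $L$ nor $|\n\,\cdot\,|$. The $E_i$ span $\mathfrak h/\R T$, so after such a change some of them form a basis of $\mathfrak h/\R T$, while the others map to multiples of $T$ in $\mathfrak h$. A further orthogonal change puts the skew form given by the bracket into normal form. The basis then consists of pairs $X_j,Y_j$ with $[X_j,Y_j]=\lambda_jT$, $\lambda_j>0$, and of central elements. Divide by the span of these central elements and rescale $T$ so that $\lambda_n=1$. Since $G$ is simply connected, the resulting homomorphism of Lie algebras integrates to $\pi$. In exponential coordinates we obtain \eqref{eq-L} and \eqref{eq-Gamma}.
\end{proof}

\subsection{Symmetries, resolvent and maximum principle}

By a \emph{symmetry} of $\Hn$ we mean a composition of left translations, rotations $z_j\mapsto e^{i\vartheta_j}z_j$, and the map $(z,t)\mapsto(\bar z,-t)$. Symmetries preserve $L$ and Lebesgue measure.

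We use the following standard consequences of H\"ormander's theorem \cite{Hor67,VSC92}. The resolvent $\mathcal R=\int_0^\infty e^{-2\tau}e^{\tau L}\,d\tau$ is convolution with a nonnegative function of integral $\frac12$, and it commutes with symmetries. If $f$ is bounded and measurable, then $\mathcal Rf$ is continuous, solves $(2-L)\mathcal Rf=f$ in distributions, and is smooth on any open set where $f$ is smooth. By iterating the subelliptic estimate, bounded distributional solutions of \eqref{eq-F} are smooth, and a uniformly bounded family of solutions is precompact in $C^\infty_{loc}$.

\begin{lem}\label{lem-mp}
Let $\Omega\subset\Hn$ be open, and let $w\in C(\overline\Omega)$ be bounded, with $w\leq0$ on $\pt\Omega$. Suppose that on $\Omega\cap\{w>0\}$ the function $w$ is $C^2$ and satisfies $Lw\geq2w$. Then $w\leq0$.
\end{lem}

\begin{proof}
For a large constant $A$, the function $\Psi=A+|z|^4+t^2$ satisfies $L\Psi\leq\Psi$. If $w$ is positive somewhere, then for small $\e>0$ the function $w-\e\Psi$ has a positive maximum in $\Omega$. At that point $0\geq Lw-\e L\Psi\geq2w-\e\Psi>0$, which is impossible.
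\end{proof}

\subsection{The oscillator algebra}

In this subsection we work on $\Hn^n$. We denote the Carnot--Carath\'eodory distance by $d$, and the flow of $V\in\osc$ by $e^{sV}$. These flows consist of symmetries. The horizontal vectors are those annihilated by
\[
\omega=dt+\frac12\sum_j(y_j\,dx_j-x_j\,dy_j),
\]
and the length of a horizontal vector $W$ is $|dz(W)|$.

For $V$ as in \eqref{eq-B} we have $dz(V)=(a-\beta y)+i(b+\beta x)$ and $\omega(V)=\alpha+a\cdot y-b\cdot x-\frac12\beta|z|^2$. Hence at every point
\begin{equation}\label{eq-speed}
B(V,V)=|dz(V)|^2+2\beta\,\omega(V).
\end{equation}
Left translations and unitary maps of $\C^n$ preserve $\osc$, $\omega$, $|dz|$ and the coefficient $\beta$. They therefore preserve $B$. Identity \eqref{eq-speed} also shows that $V$ has squared length $B(V,V)$ wherever it is horizontal. The dual identity
\begin{equation}\label{eq-casimir}
|\n f|^2=\sum_j\left((\tilde X_jf)^2+(\tilde Y_jf)^2\right)+2\,\Theta f\,Tf
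\end{equation}
follows from \eqref{eq-Gamma}. It is Garofalo's formula for the difference between the left and right gradients; see \cite[(3.9)]{Gar22}.

\begin{lem}\label{lem-geo}
Let $f\in C^\infty(\Hn^n)$. Suppose that $f(Q)-f(P)-d(P,Q)$ attains its maximum at $(P_0,Q_0)$, and that $l=d(P_0,Q_0)>0$. Then $|\n f|=1$ at $P_0$ and at $Q_0$, and there is $V\in\osc$ such that
\[
e^{lV}P_0=Q_0,\qquad B(V,V)=1,\qquad B(V,W)=Wf(P_0)\quad\text{for all }W\in\osc.
\]
\end{lem}

\begin{proof}
Let $\gamma_0:[0,l]\to\Hn^n$ be a minimizing horizontal curve of unit speed from $P_0$ to $Q_0$. Every horizontal curve $\gamma$ on $[0,l]$ has length at most $\frac l2+\frac12\int|\gamma'|^2$, with equality for $\gamma_0$. So $\gamma_0$ minimizes
\[
\frac12\int_0^l|\gamma'|^2\,ds-f(\gamma(l))+f(\gamma(0))
\]
among horizontal curves with free endpoints. By Pontryagin's maximum principle for free endpoints, $\gamma_0$ is the projection of a trajectory $p(s)$ of the Hamiltonian $H(p)=\frac12\sum(p(X_j)^2+p(Y_j)^2)$, with $p(0)=df(P_0)$ and $p(l)=df(Q_0)$. Unit speed means that $2H=1$, and this gives the first assertion.

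For a covector $p$ define $M(p)\in\osc$ by $B(M(p),W)=p(W)$ for all $W\in\osc$. Then \eqref{eq-casimir} says that $2H(p)=B(M(p),M(p))$. Since $H$ is invariant under the flows of $\osc$, Noether's theorem shows that $V=M(p(s))$ does not depend on $s$. The fibre derivative of $H$ at $p$ in the direction $p'$ is $B(M(p),M(p'))=p'(M(p))$. Thus $\gamma_0'=V(\gamma_0)$, and $V$ has all the stated properties.
\end{proof}

\section{Non-abelian nilpotent groups}\label{sec3}

In this section $L$ is the operator \eqref{eq-L} on $\Hn$. Our solutions will have a prescribed nodal set, of the following kind.

\begin{defn}
A continuous function $\xi:\Hn\to\R$ is a \emph{mirror function} if it changes sign, and if each of its zeros is fixed by some symmetry $S$ with $\xi\circ S=-\xi$. The symmetry may depend on the zero.
\end{defn}

We deduce Theorem \ref{thm1} from a local criterion.

\begin{thm}\label{thm-crit}
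For every $A\geq1$ there is $\kappa_0\in(0,1)$ such that the following holds for $0<\kappa<\kappa_0$. Let $\xi$ be a mirror function, let $q\geq0$ be smooth on $\Hn$, and put $U=\{q<1\}$. Let $\rho\in C^\infty(U)$ satisfy $\sgn\rho=\sgn\xi$. Suppose that on $U\cap\{\xi>0\}$
\begin{gather}
|\n\rho|\leq1,\qquad L\rho\geq\kappa\rho,\label{cond1}\\
A^{-1}\kappa q\leq|\n q|^2\leq A\kappa q,\qquad |Lq|\leq A\kappa,\qquad |\langle\n q,\n\rho\rangle|\leq A\kappa\rho.\label{cond2}
\end{gather}
Let $o$ be a point where $q=\rho=0$ and $|\n\rho|=1$. Then \eqref{eq-AC} has a solution $u:\Hn\to[-1,1]$ with
\[
u(o)=0,\qquad |\n u(o)|\geq\frac{1+\kappa/8}{\sqrt2}.
\]
This solution is invariant under every symmetry which preserves $\xi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $G$ is abelian, a linear change of variables turns $L$ into the Laplacian, and \eqref{eq-M} is Modica's theorem. Otherwise Lemma \ref{lem-red} allows us to assume that $G=\Hn$ and $\lambda_n=1$. For small $\kappa>0$ set
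\begin{equation}\label{eq-hel}
\zeta=z_ne^{-2i\kappa t},\qquad \xi=\rho=\re\zeta,\qquad q=2\kappa\sum_j\lambda_j^2|z_j|^2,\qquad o=(0,0).
\end{equation}

Let $(z^0,t_0)$ be a zero of $\xi$, and write $z_j^0=|z_j^0|e^{i\vartheta_j}$ for $j<n$. The symmetry
\begin{equation}\label{eq-S}
S(z,t)=\left(e^{2i\vartheta_1}\bar z_1,\dots,e^{2i\vartheta_{n-1}}\bar z_{n-1},\,-e^{4i\kappa t_0}\bar z_n,\;2t_0-t\right)
\end{equation}
satisfies $\zeta\circ S=-\bar\zeta$. It fixes $(z^0,t_0)$, because $\zeta$ is purely imaginary there. So $\xi$ is a mirror function.

We have $\Theta_n\zeta=i\zeta$, $T\zeta=-2i\kappa\zeta$, and $\Theta_j\zeta=0$ for $j<n$. By \eqref{eq-L} and \eqref{eq-Gamma},
\begin{equation}\label{eq-hel2}
L\rho=(2\kappa-4\kappa^2\sigma)\rho,\qquad |\n\rho|^2=1-(2\kappa-4\kappa^2\sigma)(\im\zeta)^2.
\end{equation}
If $8c\kappa\leq1$, then $4\kappa\sigma=4c\kappa+q/2\leq1$ on $U$, and \eqref{cond1} follows. Also $|\n\rho(o)|=1$. Since $\Theta_jq=Tq=0$,
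\[
|\n q|^2=16\kappa^2\sum_j\lambda_j^4|z_j|^2,\qquad Lq=8\kappa\sum_j\lambda_j^2,\qquad \langle\n q,\n\rho\rangle=4\kappa\rho.
\]
Thus \eqref{cond2} holds with $A$ independent of $\kappa$, and Theorem \ref{thm-crit} applies once $\kappa$ is small.
\end{proof}

It remains to prove Theorem \ref{thm-crit}. Fix a mirror function $\xi$ and let $\Omega=\{\xi>0\}$. A \emph{barrier} is a continuous function $v:\overline\Omega\to[0,1]$ which vanishes on $\pt\Omega$, and which is $C^2$ and satisfies $Lv\geq v^3-v$ where it is positive.

\begin{lem}\label{lem-ex}
There is a solution $u:\Hn\to[-1,1]$ of \eqref{eq-AC} with the following properties.
\begin{enumerate}
\item If $S$ is a symmetry with $\xi\circ S=\pm\xi$, then $u\circ S=\pm u$ with the same sign. In particular $u=0$ on $\{\xi=0\}$.
\item We have $u\geq v$ on $\Omega$ for every barrier $v$.
\end{enumerate}
\end{lem}

\begin{proof}
We use monotone iteration. The function $g(r)=3r-r^3$ is odd and increasing on $[-1,1]$, and $g(1)=2$. Put
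\[
u_0=\sgn\xi,\qquad u_{k+1}=\mathcal R\big(g(u_k)\big).
\]
By induction, $|u_k|\leq1$, each $u_k$ is smooth on $\Omega$, and each $u_k$ has property (1). For $k\geq1$ the function $u_k$ is continuous and vanishes on $\pt\Omega$.

On $\Omega$ we have $u_1\leq1=u_0$. If $u_k\leq u_{k-1}$ on $\Omega$, then $(2-L)(u_{k+1}-u_k)\leq0$ there, and Lemma \ref{lem-mp} gives $u_{k+1}\leq u_k$. The same lemma, applied to $-u_{k+1}$, shows inductively that $u_k\geq0$ on $\Omega$.

Let $v$ be a barrier. Then $v\leq u_0$ on $\Omega$. Suppose that $v\leq u_k$. Where $v-u_{k+1}>0$ we have $v>0$, and so
\[
(2-L)(v-u_{k+1})\leq g(v)-g(u_k)\leq0.
\]
Lemma \ref{lem-mp} gives $v\leq u_{k+1}$.

The sequence $u_k$ therefore converges pointwise on $\Omega$, and by (1) it converges on all of $\Hn$. The limit $u$ satisfies (1) and (2). By dominated convergence $u=\mathcal R(g(u))$, so $u$ solves \eqref{eq-AC} on the whole group.
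\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
Let $u$ be the solution given by Lemma \ref{lem-ex}. We construct a barrier which is steeper at $o$ than the one-dimensional solution $\phi(r)=\tanh(r/\sqrt2)$. Note that $-\phi''=\phi(1-\phi^2)=\sqrt2\,\phi\phi'$. For $r\geq0$ we have
\begin{equation}\label{eq-phi}
0\leq-\phi''\leq r\phi'\leq\phi,\qquad -r^2\phi''\leq2\phi.
\end{equation}

On $U$ define
\[
\mu=\left(1-\frac\kappa{16}\right)(1-q^2)^2,\qquad \theta=1+\frac\kappa4-\frac{q^2}2,\qquad r=\theta\rho.
\]
Let $v=\mu\,\phi(r)$ on $U\cap\overline\Omega$, and let $v=0$ on the rest of $\overline\Omega$. Then $v$ is continuous, takes values in $[0,1]$, and is positive exactly on $U\cap\Omega$. We compute on this set. The letter $C$ denotes constants depending only on $A$, and we write $\eta=q/(1-q^2)\geq q$.

Since $\frac12\leq\theta\leq2$ and $\n\theta=-q\n q$, Conditions \eqref{cond1} and \eqref{cond2} give
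\[
|\n r|^2\leq\theta^2+C\kappa qr^2,\qquad Lr\geq\kappa r-C\kappa qr,\qquad |\langle\n q,\n r\rangle|\leq C\kappa r.
\]
Moreover $\n\mu=-4\eta\mu\n q$, and
\[
\frac{L\mu}\mu=\left(8\eta^2-\frac4{1-q^2}\right)|\n q|^2-4\eta\,Lq\geq8A^{-1}\kappa q\eta^2-8A\kappa\eta.
\]
We insert these bounds into
\[
Lv=\phi\,L\mu+2\phi'\langle\n\mu,\n r\rangle+\mu\left(\phi''|\n r|^2+\phi'Lr\right)
\]
and use \eqref{eq-phi}. The result is
\[
Lv\geq\mu\left(\theta^2\phi''+\kappa r\phi'\right)+\kappa\left(8A^{-1}q\eta^2-C\eta\right)v.
\]
If $q\leq\frac12$, then $\eta\leq2q$. If $q\geq\frac12$, then the last bracket is bounded below. In both cases it is at least $-Cq$, with a new constant $C$. Using $r\phi'\geq-\phi''$ once more, we obtain
\[
Lv\geq-(\theta^2-\kappa)(1-\phi^2)\,v-C\kappa q\,v.
\]
Since $1-v^2=(1-\phi^2)+(1-\mu^2)\phi^2$, it follows that
\begin{equation}\label{eq-sub}
\frac{Lv+v-v^3}v\geq(1+\kappa-\theta^2)(1-\phi^2)+(1-\mu^2)\phi^2-C\kappa q.
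\end{equation}
Now
\[
1+\kappa-\theta^2\geq\frac\kappa4+\frac{3q^2}4,\qquad 1-\mu^2\geq1-\mu\geq\max\left\{\frac\kappa{16},q^2\right\}.
\]
Both quantities are at least $(\kappa+q^2)/32\geq\sqrt\kappa\,q/16$. So the right side of \eqref{eq-sub} is nonnegative as soon as $16C\sqrt\kappa\leq1$. This determines $\kappa_0$, and shows that $v$ is a barrier.

By Lemma \ref{lem-ex} we have $u\geq v$ on $\Omega$, and $u(o)=v(o)=0$. The integral curve of $\n\rho$ starting at $o$ enters $\Omega$. Differentiating along it at $o$, we get
\[
|\n u(o)|\geq\langle\n u,\n\rho\rangle(o)\geq\left(1-\frac\kappa{16}\right)\left(1+\frac\kappa4\right)\phi'(0)\geq\frac{1+\kappa/8}{\sqrt2}.\qedhere
\]
\end{proof}

\section{Solutions with a causal symmetry}\label{sec4}

In this section we work on $\Hn^n$. Theorem \ref{thm2} is a consequence of the following estimate. The form of the two-point function, the perturbation of the profile and the use of translations to obtain a maximum are taken from \cite{AX19}. The second variation of length used there is replaced by a comparison of $u$ with its image under a symmetry.

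\begin{thm}\label{thm-two}
Let $u$ be a bounded solution of \eqref{eq-F} with $Ku=0$ for some causal $K\in\osc$. Let $\delta>0$, and let $\varphi$ be a solution of
\begin{equation}\label{eq-profile}
\varphi''(s)+\delta s\,\varphi'(s)=F'(\varphi(s)),\qquad \varphi'>0,
\end{equation}
on an open interval, whose range contains $[\inf u,\sup u]$. Then $\psi=\varphi^{-1}$ satisfies
\[
\psi(u(Q))-\psi(u(P))\leq d(P,Q)\qquad\text{for all }P,Q\in\Hn^n.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm2} and Corollary \ref{cor-L}]
Fix $\e>0$. The equation $\varphi_0'=(2F(\varphi_0)+\e)^{1/2}$ has a solution with $\varphi_0'>0$ on a compact interval, whose range is a neighbourhood of $[\inf u,\sup u]$. It solves \eqref{eq-profile} with $\delta=0$. For small $\delta>0$, the solution $\varphi$ of \eqref{eq-profile} with the same initial data satisfies the hypotheses of Theorem \ref{thm-two}. Hence $|\n u|\leq\varphi'(\psi(u))$. Letting $\delta\to0$ gives $|\n u|^2\leq2F(u)+\e$, and letting $\e\to0$ gives \eqref{eq-M}.

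Suppose now that $F\geq0$ on $\R$ and $F(u(P_0))=0$. Then $F'(u(P_0))=0$, so \eqref{eq-M} gives $|\n u|\leq C|u-u(P_0)|$. By Gronwall's inequality $u$ is constant along every horizontal curve starting at $P_0$, and these curves reach every point.
\end{proof}

Causality enters through the next lemma. It says that, up to the orbits of $K$, a unit field orthogonal to $K$ moves points with speed at most one.

\begin{lem}\label{lem-move}
Let $K\in\osc$ be causal, and let $V\in\osc$ satisfy $B(V,V)=1$ and $B(V,K)=0$. Suppose that $f\in C^1(\Hn^n)$ satisfies $Kf=0$ and
\[
f(Q)-f(P)\leq d(P,Q)+\e_0\qquad\text{for all }P,Q.
\]
Then $f(e^{lV}P)-f(P)\leq l+\e_0$ for all $P\in\Hn^n$ and $l>0$.
\end{lem}

\begin{proof}
We first note that $\omega(K)$ vanishes on at most one line. Let $\beta$ be the coefficient of $\Theta$ in $K$. If $\beta=0$, then $K$ is a nonzero multiple of $T$, and $\omega(K)$ has no zeros. If $\beta\neq0$, then \eqref{eq-speed} shows that $\omega(K)$ can vanish only where $dz(K)=0$, and this set is a vertical line.

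The points whose $V$-orbit meets a given line form a smooth image of $\R^2$, which has measure zero. By continuity we may therefore assume that $\omega(K)\neq0$ along the orbit of $P$. Define a function $h$ and a curve $\gamma$ by
\[
h(0)=0,\qquad h'(s)=-\frac{\omega(V)}{\omega(K)}\left(e^{sV}P\right),\qquad \gamma(s)=e^{h(s)K}e^{sV}P.
\]
The velocity $\gamma'(s)$ is the image under $e^{h(s)K}$ of the value of $V+h'(s)K$ at $e^{sV}P$. This vector is horizontal by the choice of $h$. By \eqref{eq-speed},
\[
|\gamma'|^2=B(V+h'K,V+h'K)=1+(h')^2B(K,K)\leq1.
\]
Hence $d(P,\gamma(l))\leq l$. Since $f(\gamma(l))=f(e^{lV}P)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Put $f=\psi\circ u$, and suppose that
\[
\e_0=\sup_{P,Q}\big(f(Q)-f(P)-d(P,Q)\big)>0.
\]
We may assume that the supremum is attained. Indeed, let $(P_k,Q_k)$ be a maximizing sequence. Since $f$ is bounded, the points $P_k^{-1}Q_k$ stay in a compact set. The left translates $u(P_k\,\cdot\,)$ solve \eqref{eq-F}. Each is annihilated by a causal field, which we normalize in some fixed norm on $\osc$. Along a subsequence the points and the fields converge, and the translates converge in $C^\infty_{loc}$. The limit is a solution with values in $[\inf u,\sup u]$ and is annihilated by a causal field. For this solution the supremum equals $\e_0$ and is attained.

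Let $(P_0,Q_0)$ be a maximum point. Then $l=d(P_0,Q_0)>0$. The field $V$ given by Lemma \ref{lem-geo} satisfies $B(V,K)=Kf(P_0)=0$. By Lemma \ref{lem-move}, the function $f\circ e^{lV}-f$ is at most $l+\e_0$ everywhere, and it takes this value at $P_0$. Since $e^{lV}$ preserves $L$, we conclude that
\begin{equation}\label{eq-comp}
Lf(Q_0)\leq Lf(P_0).
\end{equation}

On the other hand, $u=\varphi(f)$ gives
\[
\varphi'(f)\,Lf+\varphi''(f)|\n f|^2=F'(\varphi(f)).
\]
At $P_0$ and $Q_0$ we have $|\n f|=1$, so \eqref{eq-profile} yields $Lf=\delta f$ at both points. Then \eqref{eq-comp} becomes $f(Q_0)\leq f(P_0)$. This contradicts $f(Q_0)=f(P_0)+l+\e_0$.
\end{proof}

\section{Solutions with a spacelike symmetry}\label{sec5}

We now apply Theorem \ref{thm-crit} to each type of spacelike field.

\begin{proof}[Proof of Theorem \ref{thm3}]
The statement is unchanged if $K$ is multiplied by a nonzero constant, or is moved by a left translation or a unitary map. It is also unchanged by the dilations $(z,t)\mapsto(\nu z,\nu^2t)$, which multiply $L$, $|\n\,\cdot\,|^2$ and $F$ by the same factor. Let $\beta$ be the coefficient of $\Theta$ in $K$.

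If $\beta\neq0$, we translate so that $dz(K)$ vanishes at $z=0$. Then $K=\alpha T+\beta\Theta$ with $\alpha\beta>0$. After a dilation we may take $K=T+2\kappa\Theta$, with $\kappa>0$ as small as we wish. If $\beta=0$, then $(a,b)\neq0$ in \eqref{eq-B}. After a unitary map, and a translation taking a zero of $\omega(K)$ to the origin, we may take $K=\tilde Y_1$. This leaves three cases.

\textbf{Case 1}: $K=T+2\kappa\Theta$. The function $\xi$ in \eqref{eq-hel} satisfies $K\xi=0$. So the solution constructed in the proof of Theorem \ref{thm1} satisfies $Ku=0$.

In the other two cases we use the function $s=t+\frac12x_1y_1$. It satisfies
\[
X_1s=0,\qquad Y_1s=x_1,\qquad \tilde Y_1s=0.
\]

\textbf{Case 2}: $K=\tilde Y_1$ and $n\geq2$. Put
\[
\zeta=z_ne^{-2i\kappa s},\quad \xi=\rho=\re\zeta,\quad \tilde\sigma=x_1^2+\frac14\sum_{j\geq2}|z_j|^2,\quad q=8\kappa\tilde\sigma,\quad o=(0,0).
\]
Then $K\xi=0$. The flow of $K$ moves any zero of $\xi$ to a zero $(z^0,t_0)$ with $z_1^0$ real. This point is fixed by the symmetry \eqref{eq-S}, in which now $e^{2i\vartheta_1}=1$. That symmetry sends $s$ to $2t_0-s$, and hence $\xi$ to $-\xi$. So $\xi$ is a mirror function.

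The identities \eqref{eq-hel2} hold with $\tilde\sigma$ in place of $\sigma$, and they give \eqref{cond1} and $|\n\rho(o)|=1$. Furthermore
\[
|\n q|^2=16\kappa^2\Big(16x_1^2+\sum_{j\geq2}|z_j|^2\Big),\qquad Lq=8(n+1)\kappa,\qquad \langle\n q,\n\rho\rangle=4\kappa\rho.
\]
So Theorem \ref{thm-crit} applies for small $\kappa$.

\textbf{Case 3}: $K=\tilde Y_1$ and $n=1$. Write $x=x_1$. On functions of $(x,s)$ we have
\[
Lf=f_{xx}+x^2f_{ss},\qquad |\n f|^2=f_x^2+x^2f_s^2.
\]
Take $\xi=s$. The map $(z,t)\mapsto(\bar z,-t)$ reverses the sign of $s$ and fixes the $x$-axis. The flow of $K$ moves every zero of $s$ to this axis. So $\xi$ is a mirror function.

For large $R$, let $o$ be the point $z=R$, $t=0$, and put
\[
\kappa=\frac1{4R^2},\quad q=400\left(\Big(\frac xR-1\Big)^2+\frac{s^2}{R^4}\right),\quad \tau=\frac s{x^2},\quad \rho=x\Big(\tau-\frac{\tau^3}4\Big).
\]
On $U=\{q<1\}$ we have $|x-R|<R/20$ and $|\tau|<\frac18$. In particular $\sgn\rho=\sgn s$. Where $s\geq0$,
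\begin{align*}
|\n\rho|^2&=\Big(\tau-\frac54\tau^3\Big)^2+\Big(1-\frac34\tau^2\Big)^2\leq1,\\
L\rho&=\frac1x\Big(\frac\tau2-\frac{15}2\tau^3\Big)\geq\frac{\rho}{3x^2}\geq\kappa\rho,
\end{align*}
and $|\n\rho(o)|=1$. Next,
\[
|\n q|^2=\frac{800^2}{R^2}\left(\Big(\frac xR-1\Big)^2+\frac{x^2s^2}{R^6}\right),\qquad Lq=\frac{800}{R^2}\Big(1+\frac{x^2}{R^2}\Big).
\]
Both terms of $\langle\n q,\n\rho\rangle=q_x\rho_x+x^2q_s\rho_s$ are bounded by an absolute constant times $\tau/R$, which is comparable to $\kappa\rho$. So \eqref{cond2} holds with an absolute constant $A$, and Theorem \ref{thm-crit} applies for large $R$.

It remains to show that the solution $u$ of Case 3 is nondecreasing in $t$. For $h>0$, let $v(z,t)=u(z,t-h)$ where $s\geq h$, and let $v=0$ where $0\leq s\leq h$. This is a barrier, so Lemma \ref{lem-ex} gives $u(z,t)\geq u(z,t-h)$ whenever $s\geq h$. Thus $Tu\geq0$ on $\{s>0\}$. Since $u(\bar z,-t)=-u(z,t)$, we have $Tu\geq0$ everywhere.
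\end{proof}

\begin{rem}
Monotone solutions of the Grushin equation appearing in Case 3 were constructed by Birindelli and Valdinoci \cite{BV08}. What is added here is the lower bound for the gradient.
\end{rem}

\begin{rem}
If the potential may be chosen freely, there is an explicit counterexample on $\Hn^1$. The function $u=e^{-|z|^2/4}\re(z_ne^{-it})$ on $\Hn^n$ satisfies $Lu=-nu$, $\max u^2=2/e$ and $|\n u(0)|=1$. With $F(u)=\frac n2(2/e-u^2)$, the quotient $|\n u|^2/2F(u)$ equals $e/(2n)$ at the origin. This exceeds $1$ only for $n=1$. We do not know whether \eqref{eq-M} holds on each Carnot group up to a factor independent of $F$, or whether Corollary \ref{cor-L} remains true without symmetry.
\end{rem}

\end{document}
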